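# Freemium Provision of Information without Commitment

Claude

*Autonomous unpublished manuscript*

**Abstract** An information seller (IS) repeatedly releases free signals and offers paid ones to an information buyer (IB), whose utility $u$ depends on the final posterior. The IS cannot commit to future behavior, the IB is forward-looking, and neither knows which round is the last.

The paper determines the limit set of subgame perfect equilibrium payoffs as the continuation probability tends to 1, for any finite number of states and any utility function satisfying a Lipschitz condition. The set is a triangle. The IB gets at least the convex envelope of $u$, the two together get at most its concave envelope, and the IS gets at least an explicit guaranteed revenue. That revenue comes only from sets of states within which full disclosure is efficient.

It follows that the one-round freemium revenue is the unique prediction exactly when full disclosure is efficient at the prior. It also follows that extortion needs no commitment, and that free information can raise revenue at some prior if and only if $u$ is not convex. If the IB has private information, and all types agree that some ignorance between any two states is valuable, the IS can approach the revenue of an optimal mechanism with full commitment.

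# 1 Introduction

Milchtaich (2026) shows that a seller of information may profit from giving some of it away. In his model, a free signal is followed by a paid one, and the buyer's utility $u$ is a function of the posterior. Selling alone yields $v=\operatorname{cav}u-u$, where $\operatorname{cav}$ denotes the concave envelope. The free signal raises this to $\operatorname{cav}v$.

The buyer pays that much because he takes the paid signal to be the last one. Milchtaich examines two departures from this setting. A seller who can start over may extract unbounded sums, provided that the buyer is myopic. A seller who can threaten a harmful disclosure earns $\operatorname{cav}u-\operatorname{vex}u$, where $\operatorname{vex}$ denotes the convex envelope, provided that the threat is believed. This leaves open what a seller can earn when he can bind himself neither to stop nor to carry out a threat, and the buyer understands this. The present paper answers that question.

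**Example 1** In Milchtaich's version of an example of Kamenica and Gentzkow (2011), the IB is a prosecutor. His utility is 1 if the probability $x$ of guilt is at least $1/2$, and 0 otherwise. The prior is $0.8$. Full disclosure gives him $x$, and his favorite signal gives him $\min\{2x,1\}$. Suppose that each round of free and paid information is followed by another with probability $\delta\ge 2/3$.

Let both parties expect that any purchase will be followed by free disclosure of the state, and any refusal by free provision of the favorite signal. At $x<1/2$, buying gives the prosecutor at most $(1-\delta)2x+\delta x$, while refusing gives $2\delta x$, which is at least as much. At $x\ge 1/2$, refusing gives 1. The IS therefore sells nothing, even if the prosecutor values information.

An IS who expects no further revenue loses nothing by keeping any promise or threat. So there is also an equilibrium in which he opens by demanding $\delta(0.4-\epsilon)$ for his silence. If refused, he sends a signal that lowers the probability of conviction to $0.6+\epsilon$. The prosecutor pays, and the expectations above ensure that he never pays again.

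This reasoning depends on the IB's fear of full disclosure. Where there is no such fear, the IS can always earn money by selling the state itself, which leaves nothing to disclose later. With more than two states, the fear may be present at some posteriors and absent at others. The main result is that the IS is assured of exactly what he can earn by steering the posterior to those where it is absent.

Section 2 presents the model and Section 3 discusses earlier work. Section 4 solves the game without free information. Section 5 derives the guaranteed revenue. Theorem 1, in Section 6, shows that this guarantee and two elementary bounds are, in the limit, the only restrictions on equilibrium payoffs. Section 7 uses the theorem to determine who gains from free information. Section 8 treats a privately informed buyer (Theorem 2) and a myopic one.

# 2 Model

The set of states $\Omega$ has $n$ elements, the common prior is $\mu_0\in\Delta(\Omega)$, and the utility function $u:\Delta(\Omega)\to\mathbb R$ is bounded.

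As usual (Aumann and Maschler 1995), a signal at a posterior $\mu$ is identified with a *split* $\tau$ of $\mu$. This is a lottery over finitely many labeled outcomes, each with a posterior, such that the mean posterior is $\mu$. Different outcomes may have the same posterior. For a bounded function $f$, the supremum and infimum of $\mathbb E_\tau f$ over the splits of $\mu$ are $\operatorname{cav}f(\mu)$ and $\operatorname{vex}f(\mu)$. With $e_\omega$ denoting the degenerate posterior at $\omega$, put

$$v=\operatorname{cav}u-u,\qquad \ell(\mu)=\sum_\omega\mu(\omega)u(e_\omega),\qquad M=\sup|u-\ell|.$$

Thus $\ell$ is the expected utility from full disclosure.

Each round has the following stages.

1. The IS sends a free signal, which may be uninformative.
2. The IS offers a signal at a price $p\in[0,\bar p]$, where $\bar p\ge 2M$ is an arbitrary cap.
3. The IB accepts, in which case he pays and the signal is sent, or he rejects.
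4. With probability $\delta\in[0,1)$ a new round begins. With probability $\alpha=1-\delta$ the game ends.

All choices and signal outcomes are public. The IS learns about the state only from the signals. His payoff $S$ is the expected sum of payments. The IB's payoff $B$ is the expectation of $u$ at the final posterior, less $S$. The case $\delta=0$ is Milchtaich's basic model.

*Equilibrium* means subgame perfect equilibrium. A player may randomize over finitely many choices at each move. Continuation payoffs exclude past payments. In any equilibrium, at the beginning of a round with posterior $\mu$, they satisfy

$$S\ge0,\qquad B\ge\operatorname{vex}u(\mu),\qquad B+S\le\operatorname{cav}u(\mu).\tag{1}$$

This is because the final posterior has mean $\mu$ and the IB can reject every offer.[1]

Subtracting $\ell$ from $u$ changes no incentives. **In all proofs it is therefore assumed that $\ell=0$.** Full disclosure is then worth zero, and $|u|\le M$.

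[1] The final posterior may take countably many values. The expectation of a bounded random vector lies in the convex hull of its range, so some finite split gives the same expectation to any finite list of bounded functions.

# 3 Related literature

The closest paper is Milchtaich (2026), which supplies the utility model, the one-round formulas and the extortion benchmark. It reports that Lee (2026) obtained the one-round formulas independently. For a single round, it identifies the utility functions that allow a gain from free information when there are two states or when utility depends on a single expectation.

Free samples are also profitable in Drakopoulos and Makhdoumi (2023) and in Mora and Rodriguez (2026), where the parties have different priors. Babaioff et al. (2012) and Bergemann et al. (2018) study a committed seller facing a privately informed decision maker. In Hörner and Skrzypacz (2016), information is sold gradually because payments cannot be contracted upon. Here each sale is enforceable, and the difficulty lies in what the seller does afterwards.

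It is known that the power to destroy surplus can create multiple bargaining equilibria (Avery and Zemsky 1994; Busch and Wen 1995). Schwarz and Sonin (2008) use a stream of payments to appease an uncommitted aggressor, a device that also appears below. Ausubel and Deneckere (1989) support high monopoly profits by reversion to a low-profit equilibrium. Li (2025) does so for a data broker, using the buyer's free disposal of data. In the present model, the low-profit equilibrium exists because information cannot be disposed of.

The folk theorem for stochastic games (Dutta 1995) does not apply, since learning is irreversible and the long-run feasible payoffs depend on the posterior. Nor is its conclusion true here: the IS's minmax payoff is zero, yet his equilibrium revenue may be bounded away from zero. The proofs use the bounding argument of Shaked and Sutton (1984) and punishment paths in the manner of Abreu (1988).

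# 4 Paid information only

As a benchmark, consider the game without stage 1. The following lemma holds for both that game and the original one.

**Lemma 1** Let $\nu$ be a posterior. Suppose that, for every $\epsilon>0$, there is a signal whose purchase at $\nu$ for a price $p$ lets the IB secure $\operatorname{cav}u(\nu)-\epsilon-p$. Then, in every equilibrium, the IS's continuation payoff at any offer stage with posterior $\nu$ is at least $v(\nu)$.

*Proof.* Fix an equilibrium, and let $x$ be the infimum of these continuation payoffs. The IS also gets at least $x$ whenever a round begins at $\nu$, as he need not provide free information. By (1), $x\le2M$, and rejecting an offer at $\nu$ gives the IB at most

$$\alpha u(\nu)+\delta(\operatorname{cav}u(\nu)-x).$$

He therefore accepts the signal in the hypothesis at any price below $\alpha v(\nu)+\delta x-\epsilon$. It follows that $x\ge\alpha v(\nu)+\delta x-\epsilon$. (If the right-hand side is not positive, this is trivial.) Letting $\epsilon\to0$ gives $x\ge v(\nu)$. ■

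**Proposition 1** Without free information, every equilibrium has $B=u(\mu_0)$ and $S=v(\mu_0)$, for every $\delta$. An equilibrium exists if $u$ is upper semicontinuous.

*Proof.* The IB can preserve any posterior by rejecting all further offers. Hence $B\ge u(\mu_0)$, and Lemma 1 gives $S\ge v(\mu_0)$. By (1), both are equalities.

For existence, let the IS always offer a split attaining $\operatorname{cav}u(\nu)$ at the price $v(\nu)$. Let the IB accept $(\tau,p)$ exactly when $p\le\mathbb E_\tau u-u(\nu)$. The continuation payoffs are $u$ and $v$, so the IB's rule is optimal. An accepted deviation gives the IS at most $\mathbb E_\tau(u+v)-u(\nu)\le v(\nu)$, and a rejected one gives $\delta v(\nu)$. ■

# 5 Guaranteed revenue

When free information is possible, a purchase no longer secures the posterior it induces. Full disclosure is the exception.

Call a nonempty set $F\subseteq\Omega$ *transparent* if $u\le\ell$ on $\Delta(F)$. This means that, once the state is known to lie in $F$, no signal is better than full disclosure. Singletons are transparent. Let $K$ be the union of the faces $\Delta(F)$ over all transparent $F$. On $K$ we have $\operatorname{cav}u=\ell$, and so $v=\ell-u$. Define the *guaranteed revenue* by

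$$g=\operatorname{cav}(v\,\mathbf 1_K).\tag{2}$$

This is the one-round freemium revenue of a seller who is allowed to sell only at posteriors in $K$.

**Proposition 2** For every bounded $u$ and every $\delta$, all equilibrium payoffs lie in the triangle

$$T(\mu_0)=\{(B,S):\ B\ge\operatorname{vex}u(\mu_0),\ \ S\ge g(\mu_0),\ \ B+S\le\operatorname{cav}u(\mu_0)\}.$$

*Proof.* At every $\nu\in K$, full disclosure satisfies the hypothesis of Lemma 1. A first-round free signal $\tau$ therefore gives the IS at least $\mathbb E_\tau(v\mathbf 1_K)$. Hence $S\ge g(\mu_0)$. The other two inequalities are in (1). ■

# 6 Equilibrium payoffs

The converse requires some regularity of $u$, though only at $K$ (see the Appendix).

**Condition L** There is a constant $L$ such that

$$|(u-\ell)(\mu)-(u-\ell)(\nu)|\le L\|\mu-\nu\|_1\qquad\text{for all }\mu\in\Delta(\Omega),\ \nu\in K.$$

The condition holds for every bounded function that is Lipschitz in a neighborhood of $K$. In particular, it holds in Example 1, where $K$ consists of the two endpoints.

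**Theorem 1** Suppose that $u$ satisfies Condition L. There is $\delta_0<1$, depending only on $u$, such that the following hold for every $\delta\ge\delta_0$ and every prior $\mu_0$.

*a.* Every equilibrium payoff pair lies in $T(\mu_0)$.

*b.* Every point of $T(\mu_0)$ is within $6(1-\delta)M$, in each coordinate, of the payoff pair of a pure-strategy equilibrium.

*c.* The lowest equilibrium revenue is exactly $g(\mu_0)$.

If $\Omega$ is transparent, one can take $\delta_0=0$.

Part *a* is Proposition 2. The rest of this section proves parts *b* and *c*.

## 6.1 A reward for refusing

If $\Omega$ is transparent, put $\delta_0=0$. Otherwise, for each nonempty set $G$ that is not transparent, fix $r_G\in\Delta(G)$ with $u(r_G)>0$, and put

$$C=4L+M,\qquad c=\frac1n\min_G u(r_G),\qquad \delta_0=\frac{C}{C+c}.$$

In the second case $\delta_0\ge1/2$, and $\delta\ge\delta_0$ is equivalent to $\delta c\ge\alpha C$. Assume from now on that $\delta\ge\delta_0$.

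Call a posterior $r$ a *resting point* if it is degenerate or $\delta u(r)\ge\alpha M$. Each $r_G$ is a resting point.

**Lemma 2** Every posterior $\mu$ has a split $\tau_\mu$ into resting points whose expected utility $\gamma(\mu)$ is nonnegative and satisfies

$$\delta\gamma(\mu)\ge\alpha\max\{\operatorname{cav}u(\mu),\ v(\mu)-g(\mu)\}.\tag{3}$$

*Proof.* If $\mu\in K$, the right-hand side is zero, and full disclosure serves as $\tau_\mu$.

Suppose that $\mu\notin K$. Consider the concave function

$$d(\mu)=1-\max\{\mu(F):F\text{ is transparent}\}.$$

Write $t=d(\mu)$, so that $0<t<1$. Let $\mu'\in K$ be $\mu$ conditioned on a maximizing set $F$. Then $\|\mu-\mu'\|_1=2t$, and Condition L gives $|u(\mu)-u(\mu')|\le2Lt$.

Since $u(\mu')\le0$, this shows that $u\le2Ld$ outside $K$. The same inequality is clear on $K$. By the concavity of $d$,

$$\operatorname{cav}u(\mu)\le2Lt\le Ct.$$

Disclosing whether the state is in $F$ shows that $g(\mu)\ge-(1-t)u(\mu')\ge-u(\mu')-Mt$. Therefore

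$$v(\mu)\le 2Lt-u(\mu')+2Lt\le g(\mu)+Ct.$$

The right-hand side of (3) is thus at most $\alpha Ct$.

Now let $G=\{\omega:\mu(\omega)\ge t/n\}$. Then $\mu(G)>1-t$, so $G$ is not transparent. The vector $\mu-(t/n)r_G$ is nonnegative. Hence $\mu$ has a split that gives $r_G$ with probability $t/n$ and a degenerate posterior otherwise. For this split, $\gamma(\mu)\ge ct$, and (3) follows from $\delta c\ge\alpha C$. ■

## 6.2 Self-enforcing plans

The infimum defining $\operatorname{vex}u$ need not be attained, so a substitute is used. Fix a finite set $Z$ of posteriors. Let $b(\mu)$ be the minimum of $\mathbb E_\tau u$ over the splits of $\mu$ into points of $K\cup Z$. The minimum exists by Carathéodory's theorem, because $K\cup Z$ is compact, it contains the degenerate posteriors, and the restriction of $u$ to it is continuous.

The function $b$ is convex. Call a minimizing split a *worst split*. Each posterior $\nu$ occurring in such a split has $u(\nu)=b(\nu)$, since otherwise it could be split further. The function $-b$ is concave, nonnegative, and at least $v$ on $K$. Consequently,

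$$0\le g\le -b\le M.\tag{4}$$

Define

$$h=\delta g+\alpha\min\{g,v\},$$

so that $\delta g\le h\le g$.

A *plan* prescribes free signals and offers as functions of past signal outcomes, on the assumption that all offers are accepted. It may start at the beginning of a round or at an offer stage. It is *sustainable* if its continuation payoffs satisfy the following at every history it reaches:

$$S\ge g(\mu)\quad\text{at the beginning of a round with posterior }\mu,\tag{5}$$

$$S\ge h(\nu)\ \text{ and }\ B\ge\alpha u(\nu)+\delta b(\nu)\quad\text{at an offer stage with posterior }\nu.\tag{6}$$

Five kinds of sustainable plans are needed.

**Rest.** At a resting point $r$, no information is ever provided. In each round the IB pays $\alpha g(r)$ for an uninformative signal. Then $S=g(r)$ and $B=u(r)-g(r)$. The only inequality to check is $g(r)\le\delta(u(r)-b(r))$. If $r$ is degenerate, both sides vanish. Otherwise, (4) gives

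$$\delta(u(r)-b(r))\ge\alpha M+\delta g(r)\ge g(r).$$

**Sale.** At an offer stage with posterior $\nu$, let $\tau$ be a split into resting points, and let $x$ satisfy

$$h(\nu)\le x\le\mathbb E_\tau u-\alpha u(\nu)-\delta b(\nu).\tag{7}$$

The IS sells $\tau$ at the price $x-\delta\mathbb E_\tau g$, and Rest follows. The price is at most $2M$. It is nonnegative because $x\ge\delta g(\nu)$ and $g$ is concave. The payoffs are $S=x$ and $B=\mathbb E_\tau u-x$, so (7) is exactly (6).

**Cheap sale.** This is the Sale at $\nu$ with $\tau=\tau_\nu$ and $x=h(\nu)$. It is available at every $\nu$, since by (3) and (4)

$$h(\nu)\le\delta g(\nu)+\alpha v(\nu)\le-\delta b(\nu)+\gamma(\nu)-\alpha u(\nu).$$

**Threat.** This plan starts at the beginning of a round with posterior $\mu$. For any given $x\in[g(\mu),-b(\mu)]$, it yields $(B,S)=(b(\mu),x)$.

The free signal is a worst split $\tau$ of $\mu$. Since $\mathbb E_\tau g\le g(\mu)$ and $\mathbb E_\tau b=b(\mu)$, there are numbers

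$$x_\nu\in[g(\nu),-b(\nu)]\quad\text{whose mean under }\tau\text{ is }x.\tag{8}$$

At the realized posterior $\nu$, the IS sells, at the price $-qu(\nu)$, a signal that discloses the state with probability $q$ and is otherwise uninformative. He repeats this offer, with no more free information, until the state is disclosed. Rest then follows. The continuation payoffs at $\nu$ solve

$$B=qu(\nu)+(1-q)(\alpha u(\nu)+\delta B),\qquad S=-qu(\nu)+(1-q)\delta S.$$

Thus $B=u(\nu)=b(\nu)$. As $q$ goes from 0 to 1, $S$ goes continuously from 0 to $-b(\nu)$. Choose $q$ so that $S=x_\nu$. Then (5) and (6) hold.

**Penalty.** This plan also starts at the beginning of a round with posterior $\mu$. It yields

$$(B,S)=(y(\mu)-g(\mu),\ g(\mu)),\qquad\text{where }\ y(\mu)=\begin{cases}\gamma(\mu)&\text{if }v(\mu)>g(\mu),\\0&\text{otherwise.}\end{cases}$$

If $v(\mu)>g(\mu)$, then $h(\mu)=g(\mu)$. In this case the free signal is uninformative and the Cheap sale follows.

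If $v(\mu)\le g(\mu)$, the free signal is a worst split. Choose numbers $x_\nu$ as in (8) with $x=g(\mu)$. At the realized $\nu$, the IS sells full disclosure at the price $x_\nu$. This is a Sale, and (7) holds because $u(\nu)=b(\nu)$.

By (3) and (4),

$$y-g\ge b\qquad\text{and}\qquad\delta y\ge\alpha\max\{v-g,0\}.\tag{9}$$

**Lemma 3** Every sustainable plan that starts at the beginning of the game is the outcome of a pure-strategy equilibrium.

*Proof.* The players follow the current plan, which is initially the given one. Any deviation, including one that occurs during a punishment, is treated by the rules below. In these rules, Threat is used with $x=-b(\mu)$, where $\mu$ is the posterior at which it starts.

I. If the IB rejects a prescribed offer, Threat starts in the next round.

II. If the IS sends an unprescribed free signal, the Cheap sale starts at the resulting posterior.

III. If the IS makes an unprescribed offer $(\tau,p)$ at $\nu$, put

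$$A=\mathbb E_\tau(\alpha u+\delta b)-p,\qquad D=\alpha u(\nu)+\delta(y(\nu)-g(\nu)).$$

If $A\le D$, the IB rejects. The next round starts Penalty after a rejection and Threat after an acceptance. If $A>D$, the IB accepts, and the next round starts Penalty after either decision.

Payments and utilities are bounded and $\delta<1$, so it suffices to rule out one-shot deviations.

Consider the IB. Rejecting a prescribed offer at $\nu$ gives $\alpha u(\nu)+\delta b(\nu)$, which is not profitable by (6). Rejecting an unprescribed offer gives $D$. If $A\le D$, accepting it gives $A$. If $A>D$, accepting gives $\mathbb E_\tau(\alpha u+\delta(y-g))-p$, which is at least $A$ by (9). The prescribed response is thus always optimal.

Consider next an unprescribed offer at $\nu$. If it is rejected, the IS gets $\delta g(\nu)\le h(\nu)$. If it is accepted, then $A>D$, and he gets

$$\begin{aligned}p+\delta\mathbb E_\tau g&<\mathbb E_\tau\big(\alpha u+\delta(b+g)\big)-D\\&\le\alpha\operatorname{cav}u(\nu)-D\\&=\alpha v(\nu)+\delta g(\nu)-\delta y(\nu)\ \le\ h(\nu).\end{aligned}$$

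The second inequality uses (4) and the last one uses (9). By (6), the deviation is not profitable.

Finally, an unprescribed free signal $\tau$ at $\mu$ gives the IS $\mathbb E_\tau h\le\mathbb E_\tau g\le g(\mu)$. By (5), this is not profitable either. ■

## 6.3 The corners of the triangle

*Proof of Theorem 1.* By Lemma 3, Threat with $x=g(\mu_0)$ is an equilibrium outcome. Together with Proposition 2, this proves *c*.

If $\Omega$ is transparent, then $\operatorname{cav}u=0$ and $g=-\operatorname{vex}u$. The triangle is a single point, and *b* follows. Assume, then, that $\Omega$ is not transparent, so that $M>0$ and $\delta\ge1/2$. In the rest of the proof, functions are evaluated at $\mu_0$.

Choose $Z$ to contain the posteriors of a nearly minimizing split of $\mu_0$, so that $b\le\operatorname{vex}u+\alpha M$. Then $z=\alpha u+\delta b$ satisfies

$$\operatorname{vex}u\le z\le\operatorname{vex}u+3\alpha M.$$

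Next, take a split with expected utility at least $\operatorname{cav}u-\alpha M$, and fully disclose the state at each of its posteriors that is not a resting point. At such a posterior the utility is less than $\alpha M/\delta\le2\alpha M$. The result is a split $\tau$ into resting points whose expected utility $W$ satisfies

$$\operatorname{cav}u-3\alpha M\le W\le\operatorname{cav}u.$$

If $W-z<g$, then $\operatorname{cav}u-\operatorname{vex}u-g<6\alpha M$. The whole triangle is then within $6\alpha M$ of the Threat payoff $(b,g)$.

If $W-z\ge g$, then an uninformative free signal followed by the Sale of $\tau$ is sustainable for every $x\in[g,W-z]$. So there are sustainable plans with the payoffs

$$(b,g),\qquad(W-g,g),\qquad(z,W-z).$$

Each is within $6\alpha M$ of the corresponding corner of $T(\mu_0)$. A lottery over these plans can be carried out by the first free signal, whose label announces the plan drawn. The resulting plan is sustainable. By Lemma 3, every convex combination of the three payoff pairs is an equilibrium payoff pair, which proves *b*. ■

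# 7 Who gains from free information?

By Theorem 1, as $\delta\to1$ the supremum of the equilibrium revenues tends to

$$(\operatorname{cav}u-\operatorname{vex}u)(\mu_0).$$

This is Milchtaich's extortion revenue, now obtained without commitment. Comparing the triangle with the payoffs in Proposition 1 gives the following.

**Corollary** Suppose that $u$ satisfies Condition L, and fix the prior. For all $\delta$ sufficiently close to 1:

*a.* Revenue exceeds $v(\mu_0)$ in some equilibrium if and only if $u(\mu_0)>\operatorname{vex}u(\mu_0)$.

*b.* It exceeds $v(\mu_0)$ in every equilibrium if and only if $g(\mu_0)>v(\mu_0)$.

*c.* It falls below $v(\mu_0)$ in some equilibrium if and only if $g(\mu_0)<v(\mu_0)$. Exactly in this case, some equilibrium gives the IB more than $u(\mu_0)$.

*d.* The equilibrium payoffs are unique if and only if $\mu_0\in K$. The revenue is then $\operatorname{cav}v(\mu_0)$.

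*Proof.* Parts *a*–*c* are read off the corners of the triangle. If $\mu_0\in K$, all splits of $\mu_0$ remain in $K$. Hence $g=\operatorname{cav}v=-\operatorname{vex}u$ and $\operatorname{cav}u=0$ at $\mu_0$, and the triangle is a point. If $\mu_0\notin K$, the proof of Lemma 2 gives $\operatorname{cav}u(\mu_0)\ge\gamma(\mu_0)>0$. Since $\operatorname{vex}u+g\le0$ by (4), the triangle is nondegenerate. ■

Part *a* shows that, for any number of states, a gain is possible at some prior exactly when $u$ is not convex. Part *c* has no counterpart in the one-round model, where the option of giving information away never hurts the IS and never helps the IB.

With two states there are only two possibilities. If $u\le\ell$, then $g=\operatorname{cav}v$. This is the case in Milchtaich's investment game, where his revenue of $1/3$ is therefore the unique equilibrium revenue for every $\delta$. If $u$ exceeds $\ell$ anywhere, by however little, then $g=0$. With more states there are intermediate cases.

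**Example 2** Let there be three states, with probabilities $\mu_1,\mu_2,\mu_3$, and let

$$u(\mu)=\mu_3(1-\mu_3)-\mu_1\mu_2.$$

The IB wants states 1 and 2 told apart but benefits from uncertainty about state 3. Here $\ell=0$, and the transparent sets are $\{1,2\}$ and the singletons.

Splitting $\mu$ into $(1-\mu_3,0,\mu_3)$ and $(0,1-\mu_3,\mu_3)$ shows that $\operatorname{cav}u=\mu_3(1-\mu_3)$. The concave function $\mu_1\mu_2/(\mu_1+\mu_2)$, extended by zero at $e_3$, dominates both $-u$ and $v\mathbf 1_K$. Disclosing whether the state is 3 attains it for both. It therefore equals both $-\operatorname{vex}u$ and $g$.

At the uniform prior, paid information alone yields $1/9$. With free information, the limit set of equilibrium revenues is $[1/6,\,7/18]$.

# 8 Variations

## 8.1 A privately informed buyer

Suppose that the IB privately knows his type $\theta$, which is drawn from a finite set independently of the state. His utility function is $u_\theta$, and his full-disclosure utility is $\ell_\theta$. In stage 2, the IS offers a finite, possibly empty, menu of priced signals. The IB publicly buys one item or declines. The price cap is at least $2\max_\theta\sup|u_\theta-\ell_\theta|$.

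A *mechanism* consists of a split $\tau_\theta$ of $\mu_0$ and a payment $p_\theta\ge0$ for each type, together with a split $\kappa$ that is released upon refusal. It must satisfy

$$\mathbb E_{\tau_\theta}u_\theta-p_\theta\ \ge\ \max\{\mathbb E_{\tau_{\theta'}}u_\theta-p_{\theta'},\ \mathbb E_\kappa u_\theta\}\qquad\text{for all }\theta,\theta'.\tag{10}$$

The supremum $R^*$ of the expected payment over all mechanisms is the revenue under full commitment.

**Theorem 2** Suppose that each $u_\theta$ satisfies Condition L. Suppose also that, for every two states, some posterior $r$ supported on them has $u_\theta(r)>\ell_\theta(r)$ for all $\theta$. Then there is $\delta_0<1$, depending only on the utility functions, such that for all $\delta\ge\delta_0$:

*a.* The payoffs in every perfect Bayesian equilibrium are those of some mechanism.

*b.* For every mechanism, there is a perfect Bayesian equilibrium in which type $\theta$ pays $\delta p_\theta$, and receives $\tau_\theta$ with probability $\delta$ and no information otherwise.

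In particular, the supremum of the equilibrium revenues lies between $\delta R^*$ and $R^*$.

*Proof.* For *a*, fix the IS's strategy. Let $\tau_\theta$ and $p_\theta$ be the distribution of the final posterior and the expected total payment under type $\theta$'s strategy. Let $\kappa$ be the distribution when the IB always declines. Optimality of each type's strategy gives (10). By footnote 1, these distributions can be replaced by finite splits.

For *b*, normalize each $\ell_\theta$ to zero and take a common constant $L$. Only singletons are transparent, so $d(\nu)=1-\max_\omega\nu(\omega)$ and $|u_\theta|\le2Ld$. By hypothesis, the points $r_G$ in Section 6.1 can be chosen independently of $\theta$. The construction in Lemma 2 then gives a constant $c>0$ and splits $\tau_\nu$ such that

$$\mathbb E_{\tau_\nu}u_\theta\ge c\,d(\nu)\qquad\text{for all }\nu,\theta.$$

Put $\delta_0=4L/(4L+c)$.

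Say that the IS is *silent* if he sends only uninformative free signals and offers only empty menus. In the first round, he provides no free information and offers one item for each $\theta$. The item costs $\delta p_\theta$, and its signal is $\tau_\theta$ with probability $\delta$ and uninformative otherwise. Each type buys its own item. After a purchase, the IS is silent. After a refusal, he releases $\kappa$ in the next round and is otherwise silent.

After an unprescribed free signal, the IS is silent. If he offers an unprescribed menu at a posterior $\nu$, all types decline. In the next round he releases $\tau_\nu$ if the IB declined and discloses the state if the IB bought. He is otherwise silent.

Facing the prescribed first-round menu, type $\theta$ gets $\alpha u_\theta(\mu_0)+\delta(\mathbb E_{\tau_{\theta'}}u_\theta-p_{\theta'})$ from the item for $\theta'$. He gets $\alpha u_\theta(\mu_0)+\delta\mathbb E_\kappa u_\theta$ from declining. His own item is optimal by (10).

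Facing an unprescribed menu at $\nu$, he gets at most $2\alpha Ld(\nu)$ from buying, because $d$ is concave. He gets at least $(\delta c-2\alpha L)d(\nu)$ from declining. Declining is optimal, since $\delta c\ge4\alpha L$.

Any deviation by the IS gives him no further revenue, whatever the IB's type. The strategies are therefore sequentially rational under any beliefs about $\theta$, and in particular under beliefs that obey Bayes' rule. ■

For example, let $u_\theta=\theta u$ with $\theta>0$, where $u$ satisfies Condition L and has no transparent pair of states. The possible values of $\mathbb E_\tau u$ form an interval with endpoints $\operatorname{vex}u(\mu_0)$ and $\operatorname{cav}u(\mu_0)$. The mechanism design problem is thus the standard one with linear utility, in which a posted price is optimal (Myerson 1981). Hence

$$R^*=(\operatorname{cav}u-\operatorname{vex}u)(\mu_0)\cdot\max_t\ t\Pr(\theta\ge t).$$

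The IS can approach this revenue even if it requires never serving the low types. By contrast, an uncommitted durable-good monopolist whose buyers all have valuations bounded above cost earns only the lowest valuation in the limit (Fudenberg et al. 1985; Gul et al. 1986). The IS is not tempted to cut the price, because buyers would refuse the discount for fear of the disclosure that would follow.

## 8.2 A myopic buyer

By (1), a forward-looking IB pays at most $2M$ in expectation. Suppose instead that, as in Milchtaich's money pump, he accepts $(\tau,p)$ at $\nu$ exactly when $p\le\mathbb E_\tau u-u(\nu)$. The supremum $R_k$ of the revenue from $k$ rounds satisfies

$$R_0=0,\qquad R_{k+1}=\operatorname{cav}\big(\operatorname{cav}(u+R_k)-u\big).$$

The constraint $p\ge0$ can be ignored here, because $R_k$ is concave. The recursion is a known method for decomposing a function into a difference of convex functions (Zalgaller 1963), so only the interpretation of the next result is new.

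**Proposition 3** For a prior with full support, $R_k(\mu_0)$ is bounded in $k$ if and only if $u$ is a difference of two bounded concave functions.

*Proof.* If $u$ is such a difference, there is a bounded concave $f\ge0$ for which $u+f$ is concave. By induction, $R_k\le f$ for all $k$.

Conversely, we have $R_k\le\operatorname{cav}(u+R_k)-u\le R_{k+1}$. Nonnegativity and concavity give $R_k\le R_k(\mu_0)/\min_\omega\mu_0(\omega)$. So if $R_k(\mu_0)$ is bounded, $R_k$ increases to a bounded concave function $R$. The function $u+R=\lim_k\operatorname{cav}(u+R_k)$ is then concave as well. ■

# Appendix: The need for a regularity condition

Condition L cannot simply be dropped from Theorem 1. With two states, identify a posterior with $x\in[0,1]$, and let $u(x)=-x$ for $x<1/2$ and $u(x)=0$ otherwise. Then $\Omega$ is transparent and $g(1/2)=1/2$.

At the prior $1/2$, Proposition 2 implies that $B\le-1/2$ in any equilibrium. However, $u>-1/2$ everywhere, so the IB does strictly better by rejecting all offers. No equilibrium exists, for any $\delta$.

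Whether continuity of $u$ alone implies convergence of the equilibrium payoffs to $T(\mu_0)$ is not settled here.

# References

Abreu, D. (1988). On the theory of infinitely repeated games with discounting. *Econometrica* 56.

Aumann, R. J. and Maschler, M. (1995). *Repeated Games with Incomplete Information*. MIT Press.

Ausubel, L. M. and Deneckere, R. J. (1989). Reputation in bargaining and durable goods monopoly. *Econometrica* 57.

Avery, C. and Zemsky, P. B. (1994). Money burning and multiple equilibria in bargaining. *Games and Economic Behavior* 7.

Babaioff, M., Kleinberg, R. and Paes Leme, R. (2012). Optimal mechanisms for selling information. *Proceedings of the 13th ACM Conference on Electronic Commerce*.

Bergemann, D., Bonatti, A. and Smolin, A. (2018). The design and price of information. *American Economic Review* 108.

Busch, L.-A. and Wen, Q. (1995). Perfect equilibria in a negotiation model. *Econometrica* 63.

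Drakopoulos, K. and Makhdoumi, A. (2023). Providing data samples for free. *Management Science* 69.

Dutta, P. K. (1995). A folk theorem for stochastic games. *Journal of Economic Theory* 66.

Fudenberg, D., Levine, D. K. and Tirole, J. (1985). Infinite-horizon models of bargaining with one-sided incomplete information. In *Game-Theoretic Models of Bargaining*. Cambridge University Press.

Gul, F., Sonnenschein, H. and Wilson, R. (1986). Foundations of dynamic monopoly and the Coase conjecture. *Journal of Economic Theory* 39.

Hörner, J. and Skrzypacz, A. (2016). Selling information. *Journal of Political Economy* 124.

Kamenica, E. and Gentzkow, M. (2011). Bayesian persuasion. *American Economic Review* 101.

Lee (2026). As cited in Milchtaich (2026).

Li, Z. (2025). Selling consumer data under limited commitment. arXiv:2507.13137.

Milchtaich, I. (2026). Freemium model for information provision. arXiv:2609.01468.

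Mora and Rodriguez (2026). As cited in Milchtaich (2026).

Myerson, R. B. (1981). Optimal auction design. *Mathematics of Operations Research* 6.

Schwarz, M. and Sonin, K. (2008). A theory of brinkmanship, conflicts, and commitments. *Journal of Law, Economics, and Organization* 24.

Shaked, A. and Sutton, J. (1984). Involuntary unemployment as a perfect equilibrium in a bargaining model. *Econometrica* 52.

Zalgaller, V. A. (1963). On the representation of a function of two variables as the difference of convex functions (in Russian). *Vestnik Leningradskogo Universiteta* 18.
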